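# Magnetic Field Effect on the Total Escape of an Electron from a Confining Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tunneling of an electron out of a confining plane in a magnetic field is followed in real time. A parallel field above a critical strength is known to stop the tunneling at zero temperature. We prove that the escape is also arrested in weak parallel fields and at nonzero temperature. The escaped fraction follows the instanton rate only for a limited time. It then saturates, to exponential accuracy, at the square root of the rate at half the temperature. We obtain its exponent on every exponential time scale, and an asymptotically exact formula for its time dependence. In contrast, any perpendicular field makes the spectrum purely absolutely continuous, and the electron escapes with probability one.

PACS numbers: 73.40.Gk; 73.20.Dx; 03.65.Sq

A magnetic field parallel to a layer of electrons on helium strongly reduces their escape rate [1]. Ao [2] treated this problem through the imaginary part of the free energy. He found that the rate vanishes at $T=0$ above a critical parallel field $B_\parallel$, and that it is finite in a weak field. He also expected, from the analogy with dissipative tunneling, that a perpendicular field $B_\perp$ removes the localization. Later work included ripplon scattering and the Landau quantization behind the barrier [3], and the recoil of a correlated layer [4]. All these theories calculate a rate. In a parallel field, however, the motion at fixed in-plane momentum has discrete levels, and an asymmetric double well transfers appreciable probability only at resonance [5]. A thermal ensemble contains a continuum of momenta, some of them resonant. It is therefore not evident for how long the rate applies, or how many electrons leave in the end. This paper answers both questions for the Hamiltonian of Ref. [2], and proves the expected delocalization by $B_\perp$.

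The findings can be summarized in a few lines. Let $e^{-S_c(T)/\hbar}$ be the rate of Ref. [2] for $B_\perp=0$, and let $P(t)$ be the escaped fraction of a thermal ensemble. Under a mild condition on the shape of the barrier,

$$\sup_t P(t)=\exp\left\{-\frac{S_c(T/2)+o(1)}{2\hbar}\right\}.$$

The parallel field may be fixed at an arbitrarily small value. Hence all but an exponentially small fraction of the electrons remain trapped at all times, even where the calculated rate is finite. We also determine the whole passage from linear growth to saturation. For $B_\perp\ne0$ the electron leaves with certainty, at every field strength and with no semiclassical approximation. The latter is not automatic: in crossed fields a localized potential can bind a state in two dimensions, although a compactly supported one cannot in three [6].

We turn to the derivation. The mass is set to one, and $\omega,\omega_\perp\ge0$ are the cyclotron frequencies of $B_\parallel,B_\perp$. The Hamiltonian is

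$$H=\tfrac12p_x^2+\tfrac12(p_y-\omega_\perp x+\omega z)^2+\tfrac12p_z^2+V(z).\tag{1}$$

The potential is smooth, with $V'$ and $V''$ bounded. It has a minimum $V(0)=0$, a maximum $V(z_b)=V_b$ at $z_b>0$, and no other stationary point. As in Ref. [2], $V'=-F<0$ for $z\ge L$. On the confining side, $V'$ stays below a negative constant for $z\le-L$.

First let $\omega_\perp=0$ and $\omega>0$. The $x$ motion decouples and $p_y=-\omega w$ is conserved, which leaves

$$H_w=-\frac{\hbar^2}{2}\frac{d^2}{dz^2}+U_w(z),\qquad U_w=V(z)+\tfrac12\omega^2(z-w)^2 .\tag{2}$$

For this part of the paper we assume that

$$V''(z_b)<-\omega^2\quad\text{and}\quad\{z:V''(z)\le-\omega^2\}\ \text{is an interval.}\tag{3}$$

For a simple barrier, $V''$ is negative on one interval, on which it first falls and then rises. Condition (3) then holds for all $0<\omega<\omega_b=|V''(z_b)|^{1/2}$. If also $V''\ge-\omega_b^2$ beyond $z_b$, then $V>-\omega_b^2z^2/2$ for $z>0$. In that case the range contains the critical field of Ref. [2] and every weaker field.

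By (3), $U_w$ is concave on an interval around $z_b$ and strictly convex outside it. Moreover $U_w(z_b)\ge V_b$. At an energy $E<V_b$ there is thus at most one allowed interval on each side of $z_b$, and its only stationary point is a nondegenerate minimum. Let $D$ be the bounded set of $(E,w)$, with $E<V_b$, for which both intervals are present. Let $z_1<z_b<z_2$ be the ends of the barrier between them. With $\theta=\hbar/k_BT$, define

$$W(E,w)=2\int_{z_1}^{z_2}\sqrt{2(U_w-E)}\,dz,\qquad S(\theta)=\inf_D\,[\theta E+W].\tag{4}$$

This $S(\theta)$ is the exponent $S_c(T)$, written in the form used by Affleck [7]. Indeed, the effective action in Eq. (17) of Ref. [2] equals

$$\int_0^\theta\left[\tfrac12\dot z^2+V(z)+\tfrac12\omega^2(z-\bar z)^2\right]d\tau ,\tag{5}$$

where $\bar z$ is the time average of $z$. A nonconstant stationary path has $V'>0$ at its lowest point and $V'<0$ at its highest, so it crosses $z_b$. Its action is at least $\theta E+W(E,\bar z)$ if $E<V_b$, and at least $\theta V_b$ otherwise. Taking $w=z_b$ and $E\to V_b$ gives $S\le\theta V_b$, which is the action of the static path $z=z_b$.

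If $S<\theta V_b$, which we call the tunneling regime, the infimum in (4) is attained. It is not attained at the bottom of a well, because the period $-\partial W/\partial E$ diverges there. Stationarity in $E$ and $w$ then says that the period is $\theta$ and that $w=\bar z$. So $S$ is the least action of a nonzero stationary path of (5).

We next specify the trapped ensemble. Let $e_n(w)<V_b$ be the levels of $H_w$ to the left of a hard wall at $z_b$. Removing this wall suddenly would itself eject some electrons. We therefore first move it to the exit point $z_2(e_n,w)$, or to infinity if there is no exit, and call the $n$th eigenfunction $\varphi_{nw}$. The wall is removed at $t=0$. The escaped fraction is

$$P(t)=\frac1Z\int dw\sum_n e^{-\theta e_n/\hbar}P_{nw}(t),\qquad P_{nw}=1-\left|\langle\varphi_{nw},e^{-itH_w/\hbar}\varphi_{nw}\rangle\right|^2,\tag{6}$$

where $Z=\int dw\sum_ne^{-\theta e_n/\hbar}$. The probability of being beyond the exit is at most $P_{nw}$.

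The quantity $\sqrt{P_{nw}}$ is the operator-norm distance between the initial and final projectors. Replacing $\varphi_{nw}$ by another unit vector $\tilde\varphi$ therefore gives, at all times,

$$\left|\sqrt{P_{nw}}-\sqrt{\tilde P_{nw}}\right|\le2\|\varphi_{nw}-\tilde\varphi\| .\tag{7}$$

A less careful preparation thus causes an error that cannot grow with time.

**Theorem 1.** *Assume (3), and let $\hbar\to0$ at fixed $V$, $\omega$ and $\theta$. If $\hbar\ln t\to u\in(0,\infty]$, then*

$$-\hbar\ln P(t)\to R(u)=\inf_D\left[\theta E+\max\{W-u,\tfrac12W\}\right].\tag{8}$$

*Furthermore,*

$$-\hbar\ln\sup_{t\ge0}P(t)\to\tfrac12S(2\theta).\tag{9}$$

*In the tunneling regime, at the times considered in (8),*

$$P(t)=\frac{1+o(1)}{Z}\sum_j e^{-\theta E_j/\hbar}\,\frac{\pi\Delta_j}{2v_j}\,\Lambda\!\left(\frac{\Delta_jt}{\hbar}\right),\qquad\Lambda(y)=\int_0^yJ_0(y')\,dy' .\tag{10}$$

*The sum runs over the avoided crossings, as $w$ varies, of an inner and an outer level of $H_w$. Here $E_j$ is the energy of the crossing, $\Delta_j$ its minimal gap, and $v_j$ the difference of the slopes of the two uncoupled levels. The sum is restricted to $E_j\le V_b-\delta$, for any fixed $\delta>0$ with $\theta(V_b-\delta)>S(\theta)$.*

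The proof reduces each crossing to a two-level problem, with an error uniform in time, and then integrates over $w$. Below, $c$ and $C$ are positive constants independent of $\hbar$.

A Gaussian trial state gives $e_0\le C(\hbar+w^2)$, so $c\sqrt\hbar\le Z\le C/\hbar$. States without an exit are stationary. For fixed $\delta>0$, the states with $e_n>V_b-\delta$ have total weight at most $C\hbar^{-3/2}e^{-\theta(V_b-\delta)/\hbar}$. The remaining states lie in the compact set $D\cap\{E\le V_b-\delta\}$, on which $W\ge W_{\min}>0$.

Cover this set by finitely many small cells. For a cell centered at $(E_0,w_0)$, choose $\zeta_1,\zeta_2$ inside the barrier and close to $z_1,z_2$. Take the cell so small that $U_w-E\ge c$ on $[\zeta_1,\zeta_2]$, throughout a neighborhood of the cell. Put

$$q=e^{-W(E_0,w_0)/2\hbar},\qquad d(z,z')=\left|\int_z^{z'}\sqrt{2(U_{w_0}-E_0)_+}\,\right| .$$

We write $A\lesssim B$, or $A=\tilde O(B)$, if $|A|\le e^{\eta/\hbar}B$ for small $\hbar$. Here $\eta>0$ can be made arbitrarily small by moving $\zeta_i$ toward $z_i$ and shrinking the cells. Powers of $\hbar$ are absorbed in this notation.

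Let $\varepsilon_n,\phi_n$ be the levels and real normalized eigenfunctions of $H_w$ on $(-\infty,\zeta_2)$, with a hard wall at $\zeta_2$. Let $\lambda_l,\chi_l$ be those on $(\zeta_1,\infty)$. We extend the functions by zero and usually omit the indices. Three standard facts [8] hold uniformly near the cell.

(a) *Bohr–Sommerfeld rule.* In each well the levels start within $C\hbar$ of the bottom, and their spacings lie between $c\hbar$ and $C\hbar$.

(b) *Decoupling.* The levels of two wells separated by a barrier correspond one to one with those of the separate wells, up to exponentially small shifts. Moving a wall within the barrier also causes only exponentially small shifts. In particular, $e_n-\varepsilon_n$ is exponentially small.

(c) *Agmon decay.* Each eigenfunction has exponentially small weight outside a neighborhood of its well. On $[\zeta_1,\zeta_2]$,
$$\phi,\ \phi'\lesssim e^{-d(z_1,z)/\hbar},\qquad\chi,\ \chi'\lesssim e^{-d(z,z_2)/\hbar}.$$

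The bounds in (c) extend to $\partial_w\phi$ and $\partial_w\chi$. These have norm $O(1/\hbar)$ by (a), and they solve the same equations with sources proportional to $\phi$ and $\chi$.

The magnetic field enters through the detuning $\xi=\varepsilon-\lambda$. The Hellmann–Feynman formula and (c) give

$$v=\frac{d\xi}{dw}=\omega^2\left(\langle z\rangle_\chi-\langle z\rangle_\phi\right)\in[c,C],\qquad\frac{dv}{dw}\lesssim1 .\tag{11}$$

Every crossing is therefore transversal.

We also need a lower bound on the coupling. Let $y$ solve $\hbar^2y''=Ky$, where $K=2(U_w-E)$. Put $k=(K^2+\eta^2)^{1/4}$ and $N=k^2y^2+\hbar^2y'^2$. Differentiation gives, on bounded intervals,
$$|N'|\le\left[C_\eta+\frac{k^2+K}{\hbar k}\right]N .$$
As $\eta\to0$, $(k^2+K)/k$ tends uniformly to $2\sqrt{K_+}$. Hence $N(z)\lesssim e^{2d(z,z')/\hbar}N(z')$.

Normalization forces $N\gtrsim1$ somewhere near the well of each eigenfunction. Since $\phi(\zeta_2)=0$, we get $|\phi'(\zeta_2)|\gtrsim q$. For $\chi$ we get $N(\zeta_2)\gtrsim1$. Because $\chi(\zeta_1)=0$, comparison with a hyperbolic sine on $[\zeta_1,\zeta_2]$ gives $0<\hbar\chi'/\chi\le C$ at $\zeta_2$. Thus $|\chi(\zeta_2)|\gtrsim1$. With $\gamma=\frac12\hbar^2\phi'(\zeta_2)$ and $g=\gamma\chi(\zeta_2)$, these bounds and (c) yield

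$$q\lesssim|g|\lesssim q,\qquad\frac{d\ln|g|}{dw}\lesssim1,\qquad\langle\phi,\chi\rangle\lesssim q .\tag{12}$$

Now let $\mathcal E_i,\psi_i$ be the exact levels and eigenfunctions of $H_w$. The kink at the wall gives $(H_w-\varepsilon)\phi=\gamma\,\delta(z-\zeta_2)$, so
$$(\mathcal E_i-\varepsilon)\langle\psi_i,\phi\rangle=\gamma\psi_i(\zeta_2).$$
Choose $M$ with $U_w+M\ge1$. Comparison with the free Green function gives $\sum_i\psi_i(\zeta_2)^2/(\mathcal E_i+M)\le C/\hbar$. If a spectral projector $\Pi$ includes all levels within $\hbar^2/2$ of $\varepsilon$, it follows that

$$\|(H_w+M)^{1/2}(1-\Pi)\phi\|\lesssim q .\tag{13}$$

This norm also controls $\|z(1-\Pi)\phi\|$. The corresponding estimate holds for $\chi$.

The same argument applies to the operator with the wall at the exit $z_2(e_n,w)$. On $[\zeta_1,z_2]$ we have $U_w-e_n\ge c(z-z_2)^2$. The states next to that wall thus lie at least $c\hbar$ above $e_n$, and the $n$th level is isolated. With a suitable choice of sign,

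$$\|\varphi_{nw}-\phi_n\|\lesssim q .\tag{14}$$

Suppose that no $\lambda_l$ lies within $\hbar^2$ of $\varepsilon_n$. By (a) and (b), $\Pi$ can be taken of rank one. Equations (7), (13) and (14) then give $P_{nw}(t)\lesssim q^2$ for all $t$.

Otherwise there is exactly one $l$ with $|\xi|\le\hbar^2$, and we take $\Pi$ of rank two. Orthonormalize $\Pi\phi,\Pi\chi$ to $b_1,b_2$. These differ from $\phi,\chi$ by $\tilde O(q)$. We have exactly
$$\langle\phi,(H_w-\varepsilon)\phi\rangle=\langle\chi,(H_w-\lambda)\chi\rangle=0,\qquad\langle\chi,(H_w-\varepsilon)\phi\rangle=g .$$
Projection changes these numbers by $\tilde O(q^2)$, by (13). So does orthonormalization, by (12). On this invariant subspace, therefore,

$$H_w=\begin{pmatrix}\varepsilon&g\\ g&\lambda\end{pmatrix}+\tilde O(q^2).\tag{15}$$

Write the exact gap as $\Omega=(\tilde\xi^2+\tilde\Delta^2)^{1/2}$, with $\tilde\xi=\xi+\tilde O(q^2)$ and $\tilde\Delta=2|g|+\tilde O(q^2)$. The Rabi formula and (7) give, for all $t$,

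$$\sqrt{P_{nw}}=\sqrt Q+\tilde O(q),\qquad Q=\frac{\tilde\Delta^2}{\Omega^2}\sin^2\frac{\Omega t}{2\hbar}.\tag{16}$$

The weight $Q$ is transferred to $b_2$, which lies behind the barrier.

At long times even the error in (15) changes the phase in (16). We avoid this difficulty by using the exact gap as the integration variable. Fix $0<\kappa<\min\{u,W_{\min}/2\}$, and take $\eta$ small compared with $\kappa$, $u-\kappa$ and $W_{\min}/2-\kappa$.

On the window $|\xi|\le e^{-\kappa/\hbar}$, Eqs. (11) and (12) show that $v$ and $\tilde\Delta$ are constant up to factors $1+o(1)$. In particular $\tilde\Delta=[1+o(1)]\Delta$, where $\Delta$ is the minimal gap. In the basis $b_1,b_2$ the matrix of $z$ is $\mathrm{diag}(\langle z\rangle_\phi,\langle z\rangle_\chi)+\tilde O(q)$. The Hellmann–Feynman formula for the two exact levels then gives
$$\frac{d\Omega}{dw}=v\,\frac{\tilde\xi}{\Omega}+\tilde O(q).$$
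For any fixed $\sigma>0$, on each of the two intervals $\sigma\Delta\le|\xi|\le e^{-\kappa/\hbar}$, this becomes
$$\left|\frac{d\Omega}{dw}\right|=[1+o(1)]\,v\,\frac{\sqrt{\Omega^2-\Delta^2}}{\Omega}.$$
The integrand $Q$ is nonnegative, so relative errors remain relative after integration. We obtain

$$\int_{|\xi|\le\hbar^2}Q\,dw\simeq\frac2v\int_\Delta^\infty\frac{\Delta^2\sin^2(\Omega t/2\hbar)}{\Omega\sqrt{\Omega^2-\Delta^2}}\,d\Omega=\frac{\pi\Delta}{2v}\,\Lambda\!\left(\frac{\Delta t}{\hbar}\right).\tag{17}$$

The last equality follows by differentiating in $t$ and using $\int_1^\infty\sin(yr)(r^2-1)^{-1/2}dr=\frac\pi2J_0(y)$. This average of Rabi oscillations is familiar from magnetic resonance [9].

The two omitted ranges must still be checked. The integral representation shows that $\Lambda(y)>0$ for $y>0$. Since $\Lambda\sim y$ at zero and $\Lambda\to1$ at infinity, $\Lambda$ is comparable to $\min\{y,1\}$. The right side of (17) thus has the exponential order of $\min\{q^2t,q\}$. In both integrals in (17), the range $|\xi|<\sigma\Delta$ contributes a relative amount $O(\sigma)$. The range $|\xi|>e^{-\kappa/\hbar}$ contributes $\tilde O(q^2e^{\kappa/\hbar})$, which is negligible by the choice of $\kappa$. Letting $\sigma\to0$ after $\hbar\to0$ proves (17) with relative error $o(1)$, uniformly over the crossings.

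By (16) and the triangle inequality in $L^2(dw)$, we may replace $Q$ by $P_{nw}$ in (17). The Boltzmann factor varies by $1+O(\hbar)$ across $|\xi|\le\hbar^2$. Hence $P(t)$ equals the right side of (10) plus a nonnegative remainder

$$\lesssim e^{-S(\theta)/\hbar}+e^{-\theta(V_b-\delta)/\hbar}.\tag{18}$$

By (a) and (11) there are $O(\hbar^{-2})$ crossings, and one lies within $O(\hbar)$ of any given interior point of $D$. The exponent of the sum is therefore the infimum in (8), restricted to $E\le V_b-\delta$. Since $R(u)\le S(\theta)\le\theta V_b$, letting $\eta,\delta\to0$ proves (8).

In the tunneling regime $W>0$ at the minimizer of (4), so $R(u)<S(\theta)$. The remainder (18) is then negligible, which proves (10). Finally, $\int\sup_tQ\,dw\lesssim q$ at each crossing. So $e^{-R(\infty)/\hbar}$ bounds $P$ at all times to exponential accuracy, and by (8) this bound is reached. As
$$R(\infty)=\inf_D\left[\theta E+\tfrac12W\right]=\tfrac12S(2\theta),$$
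Eq. (9) follows. ∎

Theorem 1 fixes the range of validity of the rate. In the tunneling regime, let $W_\theta$ be the largest value of $W$ among the minimizers of (4). Equation (8) gives

$$R(u)=S(\theta)-u\quad\text{for }u\le\tfrac12W_\theta,\qquad R(u)=\tfrac12S(2\theta)\quad\text{for }u\ge\tfrac12W_{2\theta},\tag{19}$$

and $R(u)>S(\theta)-u$ for every $u>W_\theta/2$. The first relation derives the exponent of Ref. [2] from the real-time dynamics. The linear growth ends at $t\sim e^{W_\theta/2\hbar}$, which is no later than the square root of the nominal lifetime.

For weak fields and low temperatures we may insert Eq. (20) of Ref. [2] into (9). To the accuracy of that expansion,

$$\tfrac12S(2\theta)=\frac{S_0}{2}+\frac{\omega^2}{4}\left[\int z_c^2\,d\tau-\frac{k_BT}{2\hbar}\left(\int z_c\,d\tau\right)^2\right],\tag{20}$$

where $z_c$ is the bounce at zero field and zero temperature and $S_0$ is its action. Compared with the exponent of the rate, the $B_\parallel^2$ term is halved and the term linear in $T$ is divided by four.

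We next include the perpendicular field. Condition (3) is no longer needed, and $\hbar$ is arbitrary.

**Theorem 2.** *If $\omega_\perp>0$, the spectrum of $H$ is purely absolutely continuous for every $\omega$. For every initial state and every $z_0$, the probability of finding the electron in $z\le z_0$ tends to zero as $t\to\infty$.*

At fixed $p_y$, a shift of $x$ removes $p_y$ from (1). It suffices to treat the resulting two-dimensional operator, since the statement for superpositions of $p_y$ follows by dominated convergence. Let $\alpha<\pi/2$ be the angle between the field and the normal. Introduce the coordinate $s=x\sin\alpha+z\cos\alpha$ along the field and $r=x\cos\alpha-z\sin\alpha$ across it. Then

$$H=-\frac{\hbar^2}{2}\nabla^2+U,\qquad U=\tfrac12(\omega^2+\omega_\perp^2)r^2+V(z),\qquad z=s\cos\alpha-r\sin\alpha .\tag{21}$$

Since $U$ falls at most linearly, $H$ is essentially self-adjoint on smooth functions of compact support. Let $\rho$ be a real bounded Lipschitz function, supported where $U$ is bounded below. Integration by parts gives

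$$\frac{\hbar^2}{2}\|\nabla(\rho\psi)\|^2+\int U|\rho\psi|^2=\mathrm{Re}\langle\rho^2\psi,H\psi\rangle+\frac{\hbar^2}{2}\|\psi\nabla\rho\|^2 .\tag{22}$$

In any half-plane $z\le z_0+1$, $U$ tends to $+\infty$ at infinity. Taking for $\rho$ a cutoff in $z$, we conclude that $1_{z\le z_0}(H+i)^{-1}$ is compact.

Choose $f>0$ with $V'\le-f$ for $|z|\ge L$. Then
$$i[H,p_s]=-\hbar\cos\alpha\,V'(z)\ge\hbar f\cos\alpha-C\,1_{z\le L}.$$
Translations in $s$ preserve the domain of $H$, and the first two commutators with $p_s$ are bounded. On every bounded energy interval, the first commutator exceeds a positive constant up to a compact operator. Under these conditions Mourre's theorem [10] excludes singular continuous spectrum.

It remains to exclude eigenvalues. Following the strategy of Froese and Herbst [11], we show that an eigenfunction would decay faster than any exponential along the field, and that this is impossible.

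Let $Y$ be a potential that falls at most linearly and satisfies $\partial_sY\le-a<0$. For $\mu>0$ we claim that

$$\hbar^2\mu a\,\|e^{\mu s}\psi\|^2\le\left\|e^{\mu s}\left(-\tfrac12\hbar^2\nabla^2+Y\right)\psi\right\|^2\tag{23}$$

whenever both sides are finite. With $\Phi=e^{\mu s}\psi$, the right side is $\|(A+B)\Phi\|^2$. Here $A=-\frac12\hbar^2(\nabla^2+\mu^2)+Y$ is symmetric and $B=\hbar^2\mu\partial_s$ is antisymmetric. For $\Phi$ of compact support,
$$\|(A+B)\Phi\|^2\ge\langle\Phi,[A,B]\Phi\rangle=-\hbar^2\mu\langle\Phi,(\partial_sY)\Phi\rangle ,$$
which is (23). In general we cut off at radius $\ell$. The lower bound on $Y$ and integration by parts give $\int|\nabla\Phi|^2\le C\ell$ within radius $2\ell$. The commutator with the cutoff therefore has squared norm $O(1/\ell)$, and (23) follows.

Suppose now that $H\psi=E\psi$ with $\|\psi\|=1$. In (22) take
$$\rho=e^G-1,\qquad G=\min\{\nu(|r|-z-\ell)_+,\,G_0\},$$
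with constants $\nu,\ell,G_0>0$. Then $|\nabla\rho|^2\le8\nu^2(\rho^2+1)$. On the support of $\rho$ we have $z\le|r|-\ell$, so $U-E\ge4\hbar^2\nu^2+1$ there if $\ell$ is large. Equation (22) gives $\|\rho\psi\|^2\le4\hbar^2\nu^2$, uniformly in $G_0$. Thus $e^{\nu(|r|-z)}\psi$ is square integrable for every $\nu>0$.

Write $V=-Fz+\text{const}+\tilde V$, where $\tilde V$ vanishes for $z\ge L$ and grows at most linearly. In $z\le L$ we have $s\cos\alpha\le L+|r|$. The source $h=-\tilde V\psi$ therefore satisfies $\|e^{\mu s}h\|<\infty$ for all $\mu>0$.

The operator $H-\tilde V$ separates into a shifted oscillator in $r$ and a uniform force along $s$. Expansion in the oscillator states gives, with real constants $E_m$,

$$-\tfrac12\hbar^2\psi_m''+(E_m-sF\cos\alpha)\psi_m=h_m .\tag{24}$$

The homogeneous solutions are Airy functions. They are bounded on $s>0$, and no nonzero one is square integrable there. So $\psi_m$ is the particular solution obtained by variation of constants from $s=+\infty$, and it decays faster than any exponential. We may thus apply the one-dimensional form of (23) to each $\psi_m$. The constant is independent of $m$, and summation gives $\|e^{\mu s}\psi\|<\infty$ for all $\mu>0$.

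Finally split $V=V_0+V_1$, with $V_0'=\min\{V',-f\}$. The function $V_1$ is bounded, because $V_1'$ vanishes for $|z|\ge L$. Equation (23) with $Y=U-V_1-E$ gives
$$\hbar^2\mu f\cos\alpha\,\|e^{\mu s}\psi\|^2\le\|V_1\|_\infty^2\,\|e^{\mu s}\psi\|^2 .$$
For large $\mu$ this forces $\psi=0$, a contradiction. The spectrum is therefore purely absolutely continuous, and $e^{-itH/\hbar}$ tends weakly to zero. The compactness of $1_{z\le z_0}(H+i)^{-1}$ then gives the statement on the probability. ∎

We close with the relation to experiment. The following estimate is not part of the theorems. Let $\Gamma$ be the golden-rule rate of a trapped state, and $t_2$ the period of the orbit behind the barrier. Then $\Delta^2=4\hbar^2\Gamma/t_2$, and the crossings are spaced by $2\pi\hbar/(vt_2)$ in $w$. When many crossings contribute, (10) becomes the thermal average

$$P(t)\approx\left\langle\tfrac12\sqrt{\Gamma t_2}\;\Lambda\!\left(2t\sqrt{\Gamma/t_2}\right)\right\rangle .\tag{25}$$

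At $B_\parallel=0.3$ T the cyclotron period is about $10^{-10}$ s. For an illustrative rate $\Gamma=1\ \mathrm{s}^{-1}$, the escape would stop after a few microseconds, at a fraction of about $5\times10^{-6}$.

A sustained loss of electrons, as measured in Ref. [1], must therefore rely on a process absent from (2). Scattering by ripplons [3], the interaction between electrons [4], and a residual tilt of the field are such processes. As a simple model, suppose that the trapped ensemble is restored at intervals $t_r=e^{u/\hbar}$. The loss per unit time is then $P(t_r)/t_r$, with exponent $R(u)+u$. By (19) this equals the instanton exponent if and only if $u\le W_\theta/2$. For slower relaxation the escape is exponentially weaker than the instanton rate predicts.
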